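# Linear-size subtensors of high-rank tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over every field, a tensor of fixed order and partition rank $r$ has a subtensor with sides $O(r)$ and partition rank $\Omega(r)$. This confirms a conjecture of Draisma and Karam, who proved polynomial bounds. The same holds for slice rank, geometric rank and analytic rank, so all four ranks have the "linear cores" proposed by Briët and Castro-Silva. We also prove a linear bound in Karam's theorem on disjoint subtensors in the case of slice rank. One step of the method resembles the monomial argument used by Garamvölgyi and Jordán to sparsify globally rigid graphs.

## 1. Introduction

Let $K$ be a field and $d\ge2$. A tensor of order $d$ is an element $T\in K^{Q_1}\otimes\dots\otimes K^{Q_d}$, where the $Q_\alpha$ are finite subsets of $\mathbb N$. We also view $T$ as an array and as a multilinear form. A *subtensor* $T[X]$ is the restriction of the array to $X_1\times\dots\times X_d$, where $X_\alpha\subseteq Q_\alpha$. Its *sides* are the numbers $|X_\alpha|$. If $T=\sum_i z_if_i$, where the $z_i$ are the variables of one axis, the $(d-1)$-linear forms $f_i$ are the *slices* along that axis.

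- The *partition rank* $\operatorname{pr}T$ is the least number of summands in an expression of $T$ as a sum of products of two multilinear forms on complementary nonempty sets of axes.
- The *slice rank* $\operatorname{sr}T$ is defined in the same way, with one factor of each product linear.
- The *geometric rank* $\operatorname{gr}T$ is the codimension of the common zero set of the slices over $\overline K$. It does not depend on the axis [KMZ].
- For finite $K$, the *analytic rank* $\operatorname{ar}T$ is $-\log_{|K|}$ of the probability that all slices vanish at a uniformly random point.

### Previous results

A matrix of rank at least $l$ has a nonsingular $l\times l$ submatrix. An example of Gowers shows that the exact analogue fails for slice rank [Ka, §2]. Karam [Ka] proved a qualitative analogue for a class of ranks that includes slice and partition rank: for suitable functions $F_d,G_d$, rank at least $G_d(l)$ forces a subtensor of rank at least $l$ with sides at most $F_d(l)$.

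The best bounds I know for partition rank over arbitrary fields are due to Draisma and Karam [DK, Theorem 1.1]:
$$F_d(l)=O_d(l^{2d}),\qquad G_d(l)=O_d(l^{2d^2}).$$
For $d=3$, where slice and partition rank coincide, they obtain $F_3(l)=O(l^{3/2})$ and $G_3(l)=O(l^3)$. After their theorem they conjecture that both functions can be taken linear. Briët and Castro-Silva [BC] call such a subtensor a *linear core*, and show that its existence gives a simple proof of their random restriction theorems.

### New results

**Theorem 1.** For each $d\ge2$ there is a constant $C_d$ such that the following holds for every field, every tensor $T$ of order $d$ and every integer $l\ge1$.

(a) If $\operatorname{pr}T\ge C_dl$, some subtensor with sides at most $C_dl$ has partition rank at least $l$.

(b) If $\operatorname{sr}T>d(l-1)$, some subtensor with sides at most $dl$ has slice rank at least $l$.

(c) If $\operatorname{gr}T>(d-1)(l-1)$, some subtensor with sides at most $(d-1)l$ has geometric rank at least $l$.

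Linear dependence on $l$ is optimal. For $d=2$, part (c) is exactly the statement about matrices.

The *strength* of a homogeneous polynomial is the least number of reducible homogeneous polynomials of the same degree that sum to it.

**Corollary 2.** After enlarging $C_d$, statement (a) also holds for analytic rank over all finite fields. Moreover, in characteristic $0$ or greater than $d$, every form of degree $d$ and strength at least $C_dl$ keeps strength at least $l$ when all variables outside a suitable set of size at most $C_dl$ are set to zero.

Karam's second main theorem concerns disjoint index sets. Let $\operatorname{dsr}T$ be the largest slice rank of $T[X]$ with $X_1,\dots,X_d$ pairwise disjoint. Let $\operatorname{esr}T$ be the least slice rank of a tensor that agrees with $T$ at all tuples of pairwise distinct indices. Karam proved that $\operatorname{esr}T$ is bounded by a function of $d$ and $\operatorname{dsr}T$. We make this bound linear.

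**Theorem 3.** Over every field, $\operatorname{esr}T\le d^3\operatorname{dsr}T$.

The method also gives a result on arbitrary homogeneous equations.

**Theorem 4.** Let $f_1,\dots,f_N$ be forms of degrees between $1$ and $k$ over any field, and let $r$ be a positive integer. If they generate an ideal of height at least $r$, then at most $r$ of them generate an ideal of height at least $r/k$.

The finite field case of Theorem 1(a) uses the recent theorem of Chen and Ye [CY2] comparing partition and analytic rank. The infinite field case does not use it, and neither do Theorems 1(b), 1(c), 3 and 4. We do not treat the remaining ranks in Karam's class, or the analogue of Theorem 3 for partition rank.

### The method

The key lemma of Garamvölgyi and Jordán [GJ, Lemma 3.1] says that if a linear combination of real matrices $A_1,\dots,A_N$ has rank at least $r$, then so does a combination of at most $r$ of them. Indeed, a nonzero $r\times r$ minor of $\sum z_iA_i$ has degree $r$, so each of its monomials involves at most $r$ variables. Keep one monomial and set the other variables to zero.

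For our ranks no comparable minor is available: the equations used in [DK] have degree of order $r^{2d}$. We work with convex functions that resemble the support function of a Newton polytope, whose gradients are exponents of monomials. We construct these functions directly. Their gradients need not be integral. We bound their supports by differentiating at a point with rationally independent coordinates and counting how many independent numbers an optimal solution can produce.

## 2. Sparse gauges

Write $\mathbf 1_I\in\mathbb R^N$ for the indicator vector of $I$, $\mathbf 1$ for the all-ones vector, $e_i$ for the unit vectors, and $\|a\|=\sum_i|a_i|$.

A *gauge* is a nondecreasing, subadditive, positively homogeneous function $c:\mathbb R_{\ge0}^N\to\mathbb R_{\ge0}$. It is convex and Lipschitz. Call $w$ *generic* if its coordinates are positive and linearly independent over $\mathbb Q$, and $c$ is differentiable at $w$. Almost every $w$ is generic. Call $c$ *$k$-sparse* if
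$$|\operatorname{supp}a|\le k\|a\|\qquad\text{for }a=\nabla c(w)\text{ at every generic }w.$$
For example, the support function of a Newton polytope is $1$-sparse, since a monomial has no more variables than its degree.

**Lemma 5.** Let $c$ be a $k$-sparse gauge.

(i) Some $I$ with $|I|\le k\,c(\mathbf 1)$ has $c(\mathbf 1_I)=c(\mathbf 1)$.

(ii) For each positive integer $r\le k\,c(\mathbf 1)$, some $I$ with $|I|\le r$ has $c(\mathbf 1_I)\ge r/k$.

*Proof.* A gradient $a=\nabla c(w)$ is nonnegative. Homogeneity gives $\langle a,w\rangle=c(w)$. Subadditivity gives $\langle a,u\rangle\le c(u)$ for all $u\ge0$, and in particular $\|a\|\le c(\mathbf 1)$.

Take generic points tending to $\mathbf 1$, and let $a$ now be a subsequential limit of their gradients. Then
$$\|a\|=c(\mathbf 1),\qquad |\operatorname{supp}a|\le k\,c(\mathbf 1),\qquad \sum_{i\in I}a_i\le c(\mathbf 1_I)\ \text{ for all }I.$$
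For (i), take $I=\operatorname{supp}a$. This set also proves (ii) if it has at most $r$ elements. Otherwise, the $r$ largest coordinates of $a$ sum to at least $r\|a\|/|\operatorname{supp}a|\ge r/k$. ∎

For a chosen axis, let $T_I$ denote the subtensor formed by the slices indexed by $I$.

**Lemma 6.** Let $\rho$ be a real-valued function on tensors of order $d$. Suppose that for every $T$ and every axis there is a $k$-sparse gauge $c$ with $c(\mathbf 1_I)=\rho(T_I)$ for all $I$ and $c(e_i)\le1$ for all $i$.

(i) Every $T$ has a subtensor $T'$ with $\rho(T')=\rho(T)$ and sides at most $k\rho(T)$.

(ii) If $l\ge1$ is an integer and $\rho(T)>l-1$, some subtensor $T'$ with sides at most $kl$ has $\rho(T')>l-1$.

*Proof.* For (i), apply Lemma 5(i) to each axis in turn. For (ii), deleting a slice lowers $\rho$ by at most $1$. Delete slices until $l-1<\rho\le l$, and then apply (i). ∎

## 3. Slice rank

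### 3.1 Weightings

A *weighting* $\lambda$ of a finite-dimensional vector space is obtained by assigning nonnegative real values to a basis and setting
$$\lambda\Big(\sum_b x_b\,b\Big)=\min\{\lambda(b):x_b\ne0\},\qquad\lambda(0)=\infty.$$
Any basis for which this formula holds is called *adapted*. A weighting is equivalent to its filtration by the subspaces $\lambda^{\ge t}=\{v:\lambda(v)\ge t\}$. Put
$$|\lambda|=\sum_b\lambda(b)=\int_0^\infty\dim\lambda^{\ge t}\,dt.$$

Tensor products of weightings are defined by adding the values on products of adapted basis vectors. Equivalently,
$$\Big(\bigotimes_\alpha\lambda_\alpha\Big)^{\ge t}=\sum_{\sum t_\alpha\ge t}\ \bigotimes_\alpha\lambda_\alpha^{\ge t_\alpha}.\tag{1}$$

Any two flags have a common adapted basis. For weightings $\lambda,\lambda'$ of one space, define $\lambda*\lambda'$ by adding their values on such a basis. Then
$$(\lambda*\lambda')^{\ge t}=\sum_{s+s'\ge t}\lambda^{\ge s}\cap\lambda'^{\ge s'}.$$
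Thus $*$ is well defined and monotone in both arguments, and $(\lambda*\lambda')(v)\ge\lambda(v)+\lambda'(v)$. Computing in common adapted bases gives
$$|\lambda*\lambda'|=|\lambda|+|\lambda'|,\qquad \Big(\bigotimes\lambda_\alpha\Big)*\Big(\bigotimes\lambda'_\alpha\Big)=\bigotimes(\lambda_\alpha*\lambda'_\alpha).\tag{2}$$

For $T\in V_1\otimes\dots\otimes V_d$, define
$$g(T)=\min\Big\{\sum_\alpha|\lambda_\alpha|:\ (\lambda_1\otimes\dots\otimes\lambda_d)(T)\ge1\Big\}.\tag{3}$$
This is Derksen's $G$-stable rank [De] in its linear programming form. The minimum is attained, because each choice of bases gives a linear program depending only on the support of $T$, and there are finitely many possible supports.

Say that subspaces $U_\alpha\subseteq V_\alpha$ *cover* $T$ if $T\in\sum_\alpha V_1\otimes\dots\otimes U_\alpha\otimes\dots\otimes V_d$. The slice rank is the least total dimension of a cover. A cover gives a feasible solution of (3) with values $0$ and $1$. Conversely, a feasible solution gives the cover $U_\alpha=\lambda_\alpha^{\ge1/d}$. Hence
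$$g(T)\le\operatorname{sr}T\le d\,g(T).\tag{4}$$

### 3.2 The gauge

**Proposition 7.** The function $g$ satisfies the hypothesis of Lemma 6 with $k=d$.

*Proof.* By symmetry, consider the last axis, with slices $f_1,\dots,f_N\in V=V_1\otimes\dots\otimes V_{d-1}$. A *configuration for $w$* consists of weightings $\lambda_\alpha$ of $V_\alpha$ for $\alpha<d$, and a weighting $\mu$ of $V$, such that
$$\mu\ge\lambda:=\lambda_1\otimes\dots\otimes\lambda_{d-1},\qquad \mu(f_i)\ge w_i\ \text{ for all }i.$$
Its *cost* is $\sum_{\alpha<d}|\lambda_\alpha|+|\mu|-|\lambda|\ge0$. Let $c(w)$ be the minimum cost.

To see that the minimum exists, fix adapted bases for the $\lambda_\alpha$ and for $\mu$. The problem becomes a linear program in their values. This program depends only on the supports, in the basis for $\mu$, of the $f_i$ and of the product basis vectors. So only finitely many programs occur.

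The function $c$ is nondecreasing and homogeneous. Combining two configurations with $*$ and using (2) shows that it is subadditive. Also $c(e_i)\le1$: take all $\lambda_\alpha=0$ and give the line of $f_i$ weight $1$.

*The values $c(\mathbf 1_I)$.* Fix $\lambda_1,\dots,\lambda_{d-1}$. Choose a basis adapted to $\lambda$ that contains a basis $u_1,\dots,u_m$ of $\operatorname{span}(f_i:i\in I)$. For $w=\mathbf 1_I$, the least feasible $\mu$ raises the value of each $u_j$ to $\max(1,\lambda(u_j))$. It has
$$|\mu|-|\lambda|=\sum_j\max(0,1-\lambda(u_j)).$$
On the other hand, $T_I=\sum_ju_j\otimes y_j$ with linearly independent $y_j\in K^I$. The constraint in (3) says that $\lambda_d(y_j)\ge1-\lambda(u_j)$ for all $j$. So the least possible $|\lambda_d|$ is the same sum, and $c(\mathbf 1_I)=g(T_I)$.

*Sparsity.* Let $w$ be generic, put $a=\nabla c(w)$, and take an optimal configuration. Let $n_\alpha=\dim\lambda_\alpha^{>0}$ for $\alpha<d$. In a basis adapted to both $\lambda$ and $\mu$, let $n_d$ be the number of vectors $b$ with $\mu(b)>\lambda(b)$. All finite values of $\mu$ lie in a $\mathbb Q$-vector space of dimension at most $n_1+\dots+n_d$.

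If $\mu(f_i)>w_i$, the configuration remains feasible when $w_i$ increases slightly, so $a_i=0$. Thus $\mu(f_i)=w_i$ for all $i\in\operatorname{supp}a$. Since the $w_i$ are rationally independent,
$$|\operatorname{supp}a|\le n_1+\dots+n_d.$$
It now suffices to prove, for each $\alpha$ and all small $\varepsilon>0$, that
$$c(w-\varepsilon\mathbf 1)\le c(w)-\varepsilon n_\alpha,\tag{5}$$
since this gives $n_\alpha\le\|a\|$.

For $\alpha=d$, lower $\mu$ by $\varepsilon$ on the $n_d$ basis vectors where it exceeds $\lambda$.

For $\alpha<d$, lower the positive values of $\lambda_\alpha$ by $\varepsilon$, which saves $\varepsilon n_\alpha$. The new product weighting $\lambda'$ satisfies $\lambda'\ge\lambda-\varepsilon$. Define $\mu'$ by
$$\mu'^{\ge t}=\mu^{\ge t+\varepsilon}+\lambda'^{\ge t}.$$
This gives a configuration for $w-\varepsilon\mathbf 1$. Since $\lambda^{\ge t+\varepsilon}\subseteq\mu^{\ge t+\varepsilon}\cap\lambda'^{\ge t}$, we have
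$$\dim(\mu'^{\ge t}/\lambda'^{\ge t})\le\dim(\mu^{\ge t+\varepsilon}/\lambda^{\ge t+\varepsilon}).$$
Integrating gives $|\mu'|-|\lambda'|\le|\mu|-|\lambda|$, which proves (5). ∎

**Proof of Theorem 1(b).** By (4), $g(T)>l-1$. Lemma 6(ii) gives a subtensor $T'$ with sides at most $dl$ and $\operatorname{sr}T'\ge g(T')>l-1$. Slice rank is an integer, so $\operatorname{sr}T'\ge l$. ∎

### 3.3 Proof of Theorem 3

Call $Y=(Y_1,\dots,Y_d)$ *disjoint* if the sets $Y_\alpha\subseteq Q_\alpha$ are pairwise disjoint. Let $s$ be the maximum of $g(T[Y])$ over disjoint $Y$, so $s\le\operatorname{dsr}T$. If $s=0$, then $T$ vanishes at all tuples of distinct indices, so assume $s>0$. By Lemma 6(i), the maximum is attained by some $X$ with all $|X_\alpha|\le ds$. Put $Z=\bigcup_\alpha X_\alpha$.

Every disjoint $Y\supseteq X$ has $g(T[Y])=s$. Let $U_\alpha(Y)\subseteq K^{Y_\alpha}$ be the sum of the spaces $\lambda_\alpha^{>0}$ over all optimal solutions of (3) for $T[Y]$. These subspaces cover $T[Y]$. Given two optimal solutions, the weightings $\frac12(\lambda_\alpha*\lambda'_\alpha)$ form another one, with positive parts $\lambda_\alpha^{>0}+\lambda_\alpha'^{>0}$. Hence a single optimal solution has $\lambda_\alpha^{>0}=U_\alpha(Y)$ for all $\alpha$.

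**Claim.** If $X\subseteq Y\subseteq Y'$ are disjoint, the coordinate projection $\pi_\alpha$ maps $U_\alpha(Y')$ injectively into $U_\alpha(Y)$.

To prove this, take the optimal solution for $Y'$ just described, and project its filtrations: $\bar\lambda_\alpha^{\ge t}=\pi_\alpha(\lambda_\alpha^{\ge t})$. By (1), the result is feasible for $T[Y]$. Also $|\bar\lambda_\alpha|\le|\lambda_\alpha|$, with equality only if $\pi_\alpha$ is injective on $\lambda_\alpha^{>0}$. Both optimal values equal $s$. So equality holds for every $\alpha$ and the projected solution is optimal. This proves the claim.

For $i\in Q_\alpha\setminus Z$, let $X^{\alpha,i}$ be obtained from $X$ by adding $i$ to $X_\alpha$. By the claim, there is a linear functional $\psi_{\alpha,i}$ on $K^{X_\alpha}$ such that $u(i)=\psi_{\alpha,i}(u|_{X_\alpha})$ for all $u\in U_\alpha(X^{\alpha,i})$. Define an endomorphism $P_\alpha$ of $K^{Q_\alpha}$ by
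$$(P_\alpha u)(i)=\begin{cases}u(i)-\psi_{\alpha,i}(u|_{X_\alpha}),&i\notin Z,\\0,&i\in Z.\end{cases}$$
Then $\mathrm{Id}-P_\alpha$ depends only on the coordinates in $Z$, so it has rank at most $|Z|$. Put $T'=(P_1\otimes\dots\otimes P_d)T$. Telescoping gives
$$\operatorname{sr}(T-T')\le d|Z|\le d^3s.$$

It remains to show that $T'(i_1,\dots,i_d)=0$ when the indices are distinct. This is clear if one of them lies in $Z$. Otherwise the sets $Y_\alpha=X_\alpha\cup\{i_\alpha\}$ are disjoint. The entry in question is obtained by applying to $T[Y]$ the tensor product of the functionals $u\mapsto u(i_\alpha)-\psi_{\alpha,i_\alpha}(u|_{X_\alpha})$. By the claim, $U_\alpha(Y)\subseteq U_\alpha(X^{\alpha,i_\alpha})$, so the $\alpha$th functional kills $U_\alpha(Y)$. These spaces cover $T[Y]$, so the entry is zero. ∎

## 4. Two notions of dimension

Ordinary dimension suffices for geometric rank. For partition rank over arbitrary fields we need a variant that is sensitive to the ground field (see the remark in §6). We treat both together.

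In this section, vector spaces are divided into ordered blocks, $V=V_1\oplus\dots\oplus V_b$. All linear maps respect the blocks, and products are formed block by block. A *cone* is a closed set defined by forms of positive degree over $K$. Its points may have coordinates in any extension field.

A *generic point* of a linear subspace over a field $E$ is a linear combination of a basis, with coefficients algebraically independent over $E$. A point $x=(x_1,\dots,x_b)$ is a *tower over $K$* if each $x_\alpha$ is a generic point of a linear subspace
$$H_\alpha\subseteq V_\alpha\otimes K_{\alpha-1}\qquad\text{over }K_{\alpha-1}=K(x_1,\dots,x_{\alpha-1}).$$
In that case $\operatorname{trdeg}_KK(x)=\sum_\alpha\dim H_\alpha$. Related block-by-block constructions appear in [MZ1, CY1].

We use one of two conventions.

- **(G)** Every point is *admissible*.
- **(T)** The *admissible* points are the towers.

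For a cone $X\subseteq V$, let $\dim_*X$ be the largest transcendence degree of an admissible point of $X$. The origin is always admissible. Put $\operatorname{codim}_*X=\dim V-\dim_*X$.

Under (G) these are the usual dimension and codimension. Under (T) we have $\dim_*X\le\dim X$. In both cases $\dim_*$ is monotone and invariant under injective linear maps, and $\dim_*V=\dim V$. Two admissible points, chosen algebraically independently of each other, form an admissible point of the product. Hence
$$\dim_*(X\times X')\ge\dim_*X+\dim_*X'.\tag{6}$$

**Lemma 8.** The following statements hold under either convention.

(i) If $\pi$ is linear and $X,W$ are cones with $\pi(X)\subseteq W$, then
$$\dim_*X\le\dim_*(X\cap\ker\pi)+\dim_*W.$$

(ii) Let $Y\subseteq\mathbb A^1\times V$ be defined by forms of positive degree on $V$ with coefficients in $K[\eta]$. Suppose that its generic fibre is linearly isomorphic over $K(\eta)$ to a cone $X$ defined over $K$. Then its fibre $Y_0$ at $\eta=0$ satisfies $\dim_*Y_0\ge\dim_*X$.

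*Proof.* Under (G), every irreducible component of a cone contains the origin. So (i) is the fibre dimension theorem, and (ii) is upper semicontinuity of local fibre dimension along the zero section.

Under (T) we use places, always equal to the identity on $K$. A place that is finite on a point preserves the polynomial equations of that point. We need two constructions.

**(A)** If $u_1,\dots,u_m$ are algebraically independent over $E$, there is a place $E(u)\to E\cup\{\infty\}$ that fixes $E$ and sends each $u_j$ to $0$. It is obtained by specializing one variable at a time.

**(B)** Let $\varphi:E\to E'\cup\{\infty\}$ be a place and $y$ a generic point of an $m$-dimensional subspace over $E$. Then $\varphi$ extends to a place $E(y)\to E'(y')\cup\{\infty\}$ that sends $y$ to a generic point $y'$ of an $m$-dimensional subspace over $E'$.

To prove (B), take a basis matrix of the subspace and a maximal minor of least valuation. Change basis so that the corresponding submatrix is the identity. By Cramer's rule, $\varphi$ is finite on the new basis vectors $b_j$, and their images are linearly independent. Write $y=\sum s_jb_j$. The Gauss extension of $\varphi$, which sends the $s_j$ to independent indeterminates over $E'$, has the required property.

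For (ii), take a tower in $X$ of maximal transcendence degree, with $\eta$ transcendental over its coordinates. Transport it to a tower over $K(\eta)$ in the generic fibre. Start with the place $\eta\mapsto0$ and apply (B) to each block in order. The result is a tower over $K$ in $Y_0$ of the same transcendence degree.

For (i), let $x\in X$ be a tower. For each $\alpha$, write $x_\alpha=y_\alpha+\sum_ju_jc_j$. Here $y_\alpha$ is a generic point of $H_\alpha\cap\ker\pi$, the $c_j$ form a basis of a complement in $H_\alpha$, and the $u_j$ are algebraically independent over $K_{\alpha-1}(y_\alpha)$. We construct two places, each block by block.

For the first place, send the $u_j$ to zero using (A), and then apply (B) to $y_\alpha$ and the place already constructed on $K_{\alpha-1}$. This sends $x$ to a tower in $X\cap\ker\pi$ of transcendence degree $\sum_\alpha\dim(H_\alpha\cap\ker\pi)$.

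For the second, note that $\pi x_\alpha$ is a generic point of $\pi H_\alpha$, and that $K_\alpha$ is purely transcendental over $K_{\alpha-1}(\pi x_\alpha)$. Use (A) to pass to this subfield, and then apply (B) to $\pi x_\alpha$. This sends $\pi x$ to a tower in $W$ of transcendence degree $\sum_\alpha\dim\pi H_\alpha$.

The two transcendence degrees add up to that of $x$. ∎

## 5. Selecting equations

Fix either convention. Let $f_1,\dots,f_N\in S=K[x_1,\dots,x_n]$ be forms of degrees between $1$ and $k$, with zero forms allowed. Write $Z_I$ for the common zero set of the $f_i$ with $i\in I$, and $Z$ for that of all the $f_i$.

Let $J_L=(K[t]/t^L)^n$ be the space of jets, viewed as an affine space of dimension $nL$. The coefficients of a variable belong to the block of that variable. For $w\in\mathbb Z_{\ge0}^N$ and $L\ge\max(1,w_1,\dots,w_N)$, define
$$X_L(w)=\{\gamma\in J_L:\ f_i(\gamma)\equiv0\pmod{t^{w_i}}\text{ for all }i\},\qquad h(w)=\min_L\operatorname{codim}_*X_L(w).$$
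The set $X_L(w)$ is a cone. Its $\operatorname{codim}_*$ is nonincreasing in $L$ by (6), and is independent of $L$ under (G). The function $h$ is nondecreasing.

**Lemma 9.** $h(w+w')\le h(w)+h(w')$.

*Proof.* Choose $L,L'$ attaining $h(w),h(w')$. Identify $J_{L+L'}$ with the space of $n$-tuples of polynomials of degree less than $L+L'$. Consider
$$Y=\{(\eta,\gamma):\ t^{w_i}(t-\eta)^{w_i'}\text{ divides }f_i(\gamma(t))\text{ for all }i\}.$$
The divisors are monic. Taking remainders shows that $Y$ is defined by forms in $\gamma$ with coefficients in $K[\eta]$.

Over $K(\eta)$, the Chinese remainder isomorphism
$$\gamma\mapsto\big(\gamma(t)\bmod t^L,\ \gamma(t+\eta)\bmod t^{L'}\big)$$
identifies the generic fibre with $X_L(w)\times X_{L'}(w')$. The fibre at $0$ is $X_{L+L'}(w+w')$. Apply Lemma 8(ii) and (6). ∎

By Fekete's lemma, the limit
$$c(w)=\lim_{M\to\infty}\frac{h(\lceil Mw\rceil)}{M}\qquad(w\in\mathbb R^N_{\ge0})\tag{7}$$
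exists, where $M$ is an integer and rounding is coordinatewise. The function $c$ is nondecreasing and subadditive. It is homogeneous for positive rational scalars, and hence for all positive scalars by monotonicity. So $c$ is a gauge.

Under (G) in characteristic zero, $c(\mathbf 1)$ is the log canonical threshold, by Mustață's formula [Mu]. The role of the Newton polytope is then played by the LCT-polytope of [LM]. The next lemma follows the treatment of jets of cones in [FEM], and the valuations below are modelled on those attached to contact loci in [ELM]. We use no results from these papers.

**Lemma 10.** Let $W\subseteq\mathbb A^n$ be defined by forms $g_\nu$ of degrees between $1$ and $D$. Let $X\subseteq J_L$ be a cone on which every $g_\nu(\gamma)$ vanishes modulo $t^m$, where $m\le L$. Put $X^{(j)}=\{\gamma\in J_L:t^j\gamma\in X\}$. If $j\ge0$ and $(j-1)D<m$, then
$$\operatorname{codim}_*X^{(j)}\le\operatorname{codim}_*X-j\operatorname{codim}_*W.$$

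*Proof.* Let $0\le e<j$ and $\pi(\gamma)=\gamma(0)$. For $\gamma\in X^{(e)}$, the series $t^{e\deg g_\nu}g_\nu(\gamma)$ vanishes modulo $t^m$. Since $eD<m$, this gives $\pi(\gamma)\in W$.

Multiplication by $t$ maps $J_L$ onto $\ker\pi$ with an $n$-dimensional kernel. So $X^{(e+1)}$ is linearly isomorphic to $(X^{(e)}\cap\ker\pi)\times\mathbb A^n$. By (6) and Lemma 8(i),
$$\dim_*X^{(e+1)}\ge\dim_*X^{(e)}-\dim_*W+n.$$
Sum over $e$. ∎

Taking $L=1$ gives $h(\mathbf 1_I)\le\operatorname{codim}_*Z_I$. Lemma 10 with $X=X_L(M\mathbf 1)$, $W=Z$ and $j=\lceil M/k\rceil$ gives $h(M\mathbf 1)\ge(M/k)\operatorname{codim}_*Z$. Therefore
$$c(\mathbf 1_I)\le\operatorname{codim}_*Z_I,\qquad \operatorname{codim}_*Z\le k\,c(\mathbf 1).\tag{8}$$

**Proposition 11.** The gauge (7) is $k$-sparse.

*Proof.* Fix a generic $w$ and put $a=\nabla c(w)$. We construct a prime ideal $P\subset S$ with
$$|\operatorname{supp}a|\le\operatorname{ht}P\le k\|a\|.$$

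*Step 1: a limiting valuation.* For each $M$, choose an admissible jet attaining $h(\lceil Mw\rceil)$. Extend it to a tuple of power series $\gamma_M$ by taking all higher coefficients to be new independent indeterminates. For every sufficiently large $L$, the truncation of $\gamma_M$ in $J_L$ is admissible and has transcendence degree $nL-h(\lceil Mw\rceil)$.

With one more indeterminate $s$, put $v_M(g)=\operatorname{ord}_tg(s\gamma_M)$ for $g\in S$. If $g$ is a form, this equals $\operatorname{ord}_tg(\gamma_M)$. Let $v$ be a cluster point of the sequence $v_M/M$ in the compact space $[0,\infty]^S$. The following closed conditions pass to $v$:

- $v(gg')=v(g)+v(g')$ and $v(g+g')\ge\min(v(g),v(g'))$;
- $v(0)=\infty$, and $v$ vanishes on $K^\times$;
- $v(g)$ is the minimum of $v$ on the homogeneous components of $g$;
- $v(f_i)\ge w_i$ for all $i$.

Any finite collection of strict inequalities satisfied by $v$ is satisfied by $v_M/M$ for infinitely many $M$.

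The set $P=\{g:v(g)>0\}$ is a homogeneous prime ideal. Choose finitely many homogeneous generators $g_\nu$, and positive numbers $D,\delta$ such that $\deg g_\nu\le D$ and $v(g_\nu)>\delta$ for all $\nu$.

*Step 2: $v(f_i)=w_i$ for $i\in\operatorname{supp}a$.* Suppose that $v(f_i)>w_i+\varepsilon$ for some $\varepsilon>0$. For infinitely many $M$, a long truncation of $\gamma_M$ shows that
$$h(\lceil M(w+\varepsilon e_i)\rceil)\le h(\lceil Mw\rceil).$$
Hence $c(w+\varepsilon e_i)\le c(w)$. Since $c$ is nondecreasing, $a_i=0$.

*Step 3: $|\operatorname{supp}a|\le\operatorname{ht}P$.* This is a case of Abhyankar's inequality, and we give the short proof. Put $\sigma=|\operatorname{supp}a|$. Since $v$ vanishes outside $P$, it extends to the local ring $S_P$, and it exceeds $\delta$ on the maximal ideal.

By Step 2 and rational independence, the $m^\sigma$ products
$$\prod_{i\in\operatorname{supp}a}f_i^{b_i},\qquad 0\le b_i<m,$$
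have distinct values, all less than $m\|w\|$. As $y$ runs through these values, the ideals $\{v\ge y\}$ of $S_P$ form a strict chain. Each strictly contains $\{v\ge m\|w\|\}$, which contains $P^{\lceil m\|w\|/\delta\rceil}S_P$. By the Hilbert–Samuel theorem,
$$m^\sigma\le\operatorname{length}\big(S_P/P^{\lceil m\|w\|/\delta\rceil}S_P\big)=O(m^{\operatorname{ht}P}).$$
Letting $m\to\infty$ gives $\sigma\le\operatorname{ht}P$.

*Step 4: $\operatorname{ht}P\le k\|a\|$.* Let $0<\varepsilon<\delta/D$ with $k\varepsilon<\min_iw_i$. Take any of the infinitely many $M$ with $v_M(g_\nu)>\delta M$ for all $\nu$. For large $L$, let $X\subseteq X_L(\lceil Mw\rceil)$ be the cone defined by the additional conditions $g_\nu(\gamma)\equiv0\pmod{t^{\lceil\delta M\rceil}}$. It contains the truncation of $\gamma_M$, so $\operatorname{codim}_*X\le h(\lceil Mw\rceil)$.

Put $j=\lfloor\varepsilon M\rfloor$. Since the $f_i$ are forms of degree at most $k$,
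$$X^{(j)}\subseteq X_L(\lceil M(w-k\varepsilon\mathbf 1)\rceil).$$
Apply Lemma 10 with $W$ the zero set of $P$, noting that $\operatorname{codim}_*W\ge\operatorname{ht}P$. We obtain
$$h(\lceil M(w-k\varepsilon\mathbf 1)\rceil)\le h(\lceil Mw\rceil)-\lfloor\varepsilon M\rfloor\operatorname{ht}P.$$
Dividing by $M$ and passing to the limit gives $c(w-k\varepsilon\mathbf 1)\le c(w)-\varepsilon\operatorname{ht}P$. Letting $\varepsilon\to0$ gives $\operatorname{ht}P\le k\|a\|$. ∎

Lemma 5(ii), (8) and Proposition 11 immediately give the following.

**Corollary 12.** Under either convention, if $\operatorname{codim}_*Z\ge r$ for a positive integer $r$, then some $I$ with $|I|\le r$ has $\operatorname{codim}_*Z_I\ge r/k$.

Under (G), this is **Theorem 4**.

## 6. Geometric rank and partition rank

**Proof of Theorem 1(c).** Let $T^{(M)}$ be the $K$-multilinear form on the spaces $(K[t]/t^M)^{Q_\alpha}$ given by the coefficient of $t^{M-1}$ in $T(\gamma_1,\dots,\gamma_d)$.

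Choose an axis and apply §5 to the slices of $T$, using convention (G) and $k=d-1$. The coefficient of $t^{M-1}$ in a product is a perfect pairing on $K[t]/t^M$. So the slices of $T^{(M)}$ along this axis have zero set $X_M(M\mathbf 1)$, and $h(M\mathbf 1)=\operatorname{gr}T^{(M)}$. It follows that
$$\rho(T):=\lim_{M\to\infty}\frac{\operatorname{gr}T^{(M)}}M=c(\mathbf 1)$$
does not depend on the axis. In the same way, $\rho(T_I)=c(\mathbf 1_I)$. By (8), we have $c(e_i)\le1$ and
$$\rho(T)\le\operatorname{gr}T\le(d-1)\rho(T).$$

If $\operatorname{gr}T>(d-1)(l-1)$, then $\rho(T)>l-1$. Proposition 11 and Lemma 6(ii) give a subtensor $T'$ with sides at most $(d-1)l$ and $\operatorname{gr}T'\ge\rho(T')>l-1$. ∎

For finite fields we use two known theorems. Their constants depend only on $d$.

- Moshkovitz and Zhu [MZ2]: $A_d^{-1}\operatorname{gr}T\le\operatorname{ar}T\le A_d\operatorname{gr}T$.
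- Chen and Ye [CY2, Theorem 1.1]: $\operatorname{pr}T\le A_d'\operatorname{ar}T$.

Choose an axis, and take the other $d-1$ axes as blocks. Let $\tau(T)=\operatorname{codim}_*Z$ under convention (T), where $Z$ is the zero set of the slices.

**Lemma 13.** There is an integer $B_d$ such that $\tau(T)\le\operatorname{pr}T\le B_d\,\tau(T)$ over every field.

*Proof.* In a shortest partition rank decomposition, take from each summand the factor that omits the chosen axis. The common zero set of these factors lies in $Z$. Assign each factor to the last block it involves. Once $x_1,\dots,x_{\alpha-1}$ are chosen, the factors assigned to block $\alpha$ are homogeneous linear equations in $x_\alpha$. Let $x_\alpha$ be a generic solution. This builds a tower in $Z$ of codimension at most $\operatorname{pr}T$, proving the first inequality.

If $K$ is finite, the second inequality follows from $\operatorname{gr}T\le\tau(T)$ and the two quoted theorems.

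If $K$ is infinite, we use Taylor expansion at a smooth rational point, an idea from [CM]. Let $W\subseteq Z$ be the closure over $K$ of a tower attaining $\tau=\tau(T)$. Its function field is purely transcendental over $K$, so $W$ has a smooth $K$-point $p$. In the local ring of the ambient space at $p$, the ideal of $W$ has $\tau$ generators $g_1,\dots,g_\tau$. Write each slice as $f_i=\sum_jg_jh_{ij}$ in this ring.

For a set $J$ of blocks, let $(g)_J$ be the part of the expansion of $g(p+x)$ that has degree one in each block of $J$ and degree zero in the others. The part of $f_i(p+x)$ of degree one in every block is $f_i(x)$. Also $(g_j)_\varnothing=0$. Hence
$$T=\sum_iz_if_i=\sum_{j=1}^{\tau}\ \sum_{J\ne\varnothing}(g_j)_J\cdot\Big(\sum_iz_i\,(h_{ij})_{J^c}\Big),$$
and $\operatorname{pr}T\le2^{d-1}\tau$. ∎

**Proof of Theorem 1(a).** Put $R=(d-1)B_d$. Suppose that $\operatorname{pr}T\ge Rm$ for a positive integer $m$, and choose an axis. By Lemma 13, $\tau(T)\ge(d-1)m$. Corollary 12 under (T) gives a set $I$ of at most $(d-1)m$ slices with
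$$\operatorname{pr}T_I\ge\tau(T_I)\ge m.$$
Apply this to the $d$ axes in turn, with $m=R^{d-1}l,\ R^{d-2}l,\dots,l$. The theorem follows with $C_d=R^d$. ∎

**Proof of Corollary 2.** The statement about analytic rank follows from Theorem 1(c) and the comparison of [MZ2] quoted above.

For strength we use the reduction in [DK]. Let $T$ be the symmetric tensor with $T(x,\dots,x)=F(x)$, and let $F[U]$ be obtained by setting the variables outside $U$ to zero. Restricting a decomposition of $T$ to the diagonal gives $\operatorname{str}F\le\operatorname{pr}T$. Polarizing a decomposition of $F[U]$ gives $\operatorname{pr}T[U,\dots,U]\le2^d\operatorname{str}F[U]$. Apply Theorem 1(a) with $2^dl$ in place of $l$, and take $U=X_1\cup\dots\cup X_d$. ∎

**Remark (why towers are needed).** Over imperfect fields, partition rank is not bounded linearly by geometric rank, so part (a) cannot be obtained from part (c) by comparing the two ranks.

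Take $K=\mathbb F_2(a_1,\dots,a_e)$ and $E=K(\sqrt{a_1},\dots,\sqrt{a_e})$. Let $T(x,y,z)=z(xy)$ on $E\times E\times E^*$, where $E^*$ is the dual space over $K$. If $T$ vanishes on a product of subspaces $A\times B\times C$ with $B\neq0$, then $\operatorname{codim}C\ge\dim A$, because $E$ is a field. Hence $\operatorname{pr}T=\operatorname{sr}T=2^e$.

Over $\overline K$ the algebra becomes $\overline K[u_1,\dots,u_e]/(u_1^2,\dots,u_e^2)$. So $T$ becomes $\sum x_Iy_Jz_L$, summed over all ordered partitions $(I,J,L)$ of $\{1,\dots,e\}$ into possibly empty parts. As in the cap set argument, one part has size at most $e/3$. Therefore $\operatorname{gr}T\le3\sum_{j\le e/3}\binom ej=o(2^e)$.
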